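# A Space Dichotomy for Finite-State Pattern Matching in the Streaming Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pattern of length $m$ is given in advance, a text arrives one symbol at a time, and after each arrival we must say whether the pattern matches the last $m$ symbols. Some notions of matching allow this in sublinear space and others do not. We determine which is which for every notion that a finite automaton can check on the aligned pattern and window. Either the matching rule contains one of two explicit obstructions and needs $\Omega(m)$ bits, or there is a randomised algorithm that uses $O(m^{1-c}\log n)$ bits on texts of length $n$, for a constant $c>0$. It is decidable which case holds. The sublinear case cannot be improved to polylogarithmic space: we give a rule whose complexity is $\tilde\Theta(\sqrt m)$.

## 1 Introduction

Which pattern matching problems can be solved in a stream without storing the pattern or the current window? Jalsenius, Porat and Sach [11] showed that parameterized matching is one of them, and asked what restrictions on a problem break the $\Omega(m)$ space barrier. We answer this question for all finite-state matching rules.

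### 1.1 Background

Porat and Porat [15] solved exact matching in $O(\log m)$ words, and Breslauer and Galil [3] did so in constant time per symbol. Small-space algorithms are also known for parameterized matching [11], $k$ mismatches [5], $k$ edits [2, 12], few wildcards [10] and regular expressions with few operators [7]. Each rests on a periodicity argument made for the problem at hand.

Clifford, Jalsenius, Porat and Sach [4] proved $\Omega(m)$ lower bounds for many other problems, including Hamming distance, wildcards and swaps. They also classified the rules that combine independent symbol comparisons with one associative Boolean operator. Apart from trivial cases, these need linear space or reduce to exact matching. That classification does not reach parameterized matching or even one mismatch, where the comparisons interact.

### 1.2 Problem definition and related work

Fix finite pattern and text alphabets $\Sigma$ and $\Gamma$. A *rule* is a regular language $\mathcal L\subseteq(\Sigma\times\Gamma)^*$. A word $x\in\Sigma^m$ *matches* $y\in\Gamma^m$ if the word of aligned pairs lies in $\mathcal L$.

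Over fixed alphabets, rules include exact, parameterized, order-preserving, wildcard and swap matching, and $k$ mismatches or $k$ edits for fixed $k$. They are closed under Boolean combinations. They include every condition on the aligned symbols that is definable in monadic second-order logic.

The pattern $P$ may be preprocessed freely. After that, all memory counts as space, including whatever is retained about $P$. The text $T$ is fixed independently of the algorithm's coins, and $n\ge m$ is a known bound on its length. Each answer is due before the next symbol arrives.

The closest earlier results are the classification in [4] and that of Ganardi, Hucke, Lohrey, Mamouras and Starikovskaya [8]. The latter determines the space needed to test a sliding window for membership in a regular language. This is our case $|\Sigma|=1$, in which the pattern carries no information. Tesson and Thérien [18] classified the communication complexity of regular languages when the positions of one word are divided between two players. There the players do not hold two aligned words, and nothing slides.

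### 1.3 Our new results

The two obstructions, *probes* and *delay lines*, are defined in Section 2.1.

**Theorem 1.** *Let $\mathcal L$ be a rule.*

*(a) If $\mathcal L$ has a probe or a delay line, then streaming matching needs $\Omega(m)$ bits for infinitely many $m$. This holds even if $n=2m$ and each answer may be wrong with probability $1/3$.*

*(b) Otherwise there are a constant $c>0$ and a randomised algorithm that uses $O(m^{1-c}\log n)$ bits and is correct at all alignments with probability at least $1-1/n$.*

*Given an automaton for $\mathcal L$, it is decidable which case holds.*

Thus no rule has complexity such as $m/\log m$. The words "infinitely many" are necessary, since a rule may reject all words of odd length.

In both [4] and [8], sublinear space always means polylogarithmic space. This fails for rules in general.

**Theorem 2.** *There is a rule that can be solved in $O(\sqrt m\log n)$ bits and needs $\Omega(\sqrt m)$ bits.*

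Theorem 1 concerns space only. Its algorithm uses exhaustive search, and $c$ depends on $\mathcal L$. It does not improve on the specialised algorithms above for their own problems. We leave open whether $\tilde O(\sqrt m)$ bits always suffice in case (b).

### 1.4 Values, types and factorisation trees

Take the minimal deterministic automaton of $\mathcal L$, with initial state $q_0$. Let $M$ be its transition monoid, acting on states from the right, and let $\mu=|M|$. For a pattern word $x$ and a text word $y$ of equal length, the *value* $[x,y]\in M$ is the transformation induced by the aligned pair. By minimality, distinct states are separated by some suffix, and distinct elements of $M$ by some prefix and suffix.

The *type* of $x$ is the set
$$\tau(x)=\{[x,y]:y\in\Gamma^{|x|}\}.$$
Since $\tau(xx')=\tau(x)\tau(x')$, the types form a finite monoid. We write $x[i,j)$ for a factor of $x$. A word of length at most $p$ is considered to have period $p$. Hidden constants depend only on $\mathcal L$ and on explicitly constant parameters.

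We use three known facts.

**Fact A** (see [14]). *In a finite semigroup $S$, every element has an idempotent power. If $SS=S$, every element equals $afb$ for some $a,f,b\in S$ with $f$ idempotent. If $g$ is an idempotent in the minimal ideal of $S$, then $gSg$ is a group with identity $g$. In a finite monoid $M$, if $u\in u'M$ and $u'\in MuM$, then $u'\in uM$.*

**Fact B** (Simon [16]). *Every nonempty pattern word has a factorisation tree whose height is bounded by a computable constant. Its leaves are letters. Each internal node is the concatenation of its children, and either has two children or has children that all share one idempotent type.*

**Fact C** ([9, 17]). *A regular language either has $k^{O(1)}$ words of length $k$, or contains a set $\alpha\{\beta_0,\beta_1\}^*\gamma$ with $\beta_0\ne\beta_1$ of equal length. It is decidable which.*

## 2 Overview, key properties and notation

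### 2.1 The two obstructions

The first obstruction lets the text read any chosen part of the pattern.

A **probe** consists of pattern words $x_0,x_1$ and text words $y_0,y_1,y,z$, all of one positive length, such that
$$f=[x_0,y_0]=[x_1,y_1]\quad\text{and}\quad g=[x_0,y]=[x_1,y]$$
are idempotent and
$$f[x_0,z]g\ne f[x_1,z]g\quad\text{or}\quad g[x_0,z]f\ne g[x_1,z]f .$$
For wildcard matching, take $x_0=0$, $x_1=\star$, $y_0=y_1=y=0$ and $z=1$.

The second obstruction forces the algorithm to remember the text, even when the pattern is piecewise periodic. A *scheme of order $D$* consists of:

- pattern words $Y_1,\dots,Y_D$ of a common length $\ell\ge1$, each of idempotent type;
- pattern words $C_0,\dots,C_{D-1}$ of length $\ell$, except that $C_0$ may be shorter;
- elements $e_d\in\tau(Y_d)$ for $1\le d\le D$.

Choose $k\ge1$ and text blocks $z_{d,s}\in\Gamma^\ell$ for $0\le d<D$ and $1\le s\le k$. Put $Z_d=z_{d,1}\cdots z_{d,k}$. Let $W_d$ be a text with $[Y_d^{h_d},W_d]=e_d$ for some $h_d\ge1$. Consider the pattern and text
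$$C_0Y_1^{k-1+h_1}C_1\cdots Y_{D-1}^{k-1+h_{D-1}}C_{D-1}Y_D^{k+h_D},\qquad Z_0W_1Z_1\cdots Z_{D-1}W_D. \tag{1}$$
Alignment $s$ places the end of $C_0$ at the end of $z_{0,s}$. When the text runs out, $s$ copies of $Y_D$ remain, and the automaton is in state
$$p_s=q_0\prod_{d=0}^{D-1}\Big(\prod_{i<s}[Y_d,z_{d,i}]\cdot[C_d,z_{d,s}]\cdot\prod_{i>s}[Y_{d+1},z_{d,i}]\cdot e_{d+1}\Big).$$
For $d=0$, the first inner product is omitted and $C_0$ reads the last $|C_0|$ letters of its block.

Two states $q,q'$ are *twins* if $qe=q'e$ for all $e\in\tau(Y_D)$. The *trace* is the word $p_1\cdots p_k$ with each state replaced by its least twin, in a fixed order on states.

The traces of a scheme, over all $k$ and all blocks $z_{d,s}$, form a regular language. A nondeterministic *trace automaton* with at most $\mu^{2D}$ states generates them from left to right. It maintains the products over earlier blocks, and it guesses and verifies the products over later blocks.

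The scheme is a **delay line** if the number of its traces of length $k$ is not polynomially bounded. For example, the rule "the window starts with 1" has a delay line of order one.

### 2.2 The key lemmas

The algorithm tracks the state of the automaton at all $m$ live alignments. It must advance these states without having the pattern, and it must store them in far fewer than $m$ bits. The first lemma deals with advancing them.

**Lemma 3.** *Suppose there is no probe. There is $c>0$ such that each $x$ of length at most $B$ has a random sketch of $O(B^{1-c}\log(B/\delta))$ bits with the following property. For any fixed $y$, the value $[x,y]$ can be computed from $y$ and the sketch with probability at least $1-\delta$, in space $O(B\log(B/\delta))$.*

Storage is harder, because the absence of delay lines tells us only about piecewise periodic patterns. The next lemma bridges this gap. It shows that, against any given text, every pattern behaves at most alignments like a piecewise periodic one.

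In the next two lemmas, $x$ is a nonempty pattern word, $T$ is a text of length $|x|+B-1$, and $T_t=T[t,t+|x|)$ for $0\le t<B$.

**Lemma 4.** *Suppose there is no probe. There is a computable constant $D_0$ such that for all $x$, $T$ and integers $R\ge1$ there is a random word $x^*$ of length $|x|$ satisfying:*

- *$x^*$ is always a concatenation of at most $D_0$ words, each with a period of at most $D_0R^{2\mu}$;*
- *for all but $O(B/R+1)$ values of $t$, we have $\Pr\big([x^*,T_t]\ne[x,T_t]\big)\le1/3$.*

We call $x^*$ a *stand-in* for $x$. The algorithm never constructs a stand-in for the pattern directly. We use it only to prove that the states have a short description.

**Lemma 5.** *Suppose there is no probe and no delay line of order at most $D_0$. There are $c>0$ and a decoder using $O(B)$ space with the following property. For all $x$ and $T$, some string of $O(B^{1-c})$ bits, together with the last $3B$ letters of $T$, decodes to the sequence $(q_0[x,T_t])_{0\le t<B}$.*

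These lemmas are proved in Sections 4, 5 and 6. Theorem 1(a) and Theorem 2 are proved in Appendix A, and decidability in Appendix B.

## 3 The main algorithm

We prove Theorem 1(b) for large $m$. Let $B=\lceil\sqrt m\rceil$. Blocks of this size were also used by Clifford and Starikovskaya [6].

The *checkpoints* are the integers $j\in[1,m)$ with $j\equiv m\pmod B$. They cut $P$ into $O(\sqrt m)$ blocks. We store the sketch of each block, with $\delta=n^{-3}$.

Imagine that the text is preceded by infinitely many copies of a fixed letter, and define
$$\sigma_j(t)=q_0\,[P[0,j),\,T[t-j,t)].$$
For consecutive checkpoints, and also for $j=m$,
$$\sigma_j(t+B)=\sigma_{j-B}(t)\,[P[j-B,j),\,T[t,t+B)]. \tag{2}$$

We always keep the last $4B$ text letters. Let $t_0$ be the last multiple of $B$ reached by the stream. For each checkpoint $j$ we keep a description, as in Lemma 5, of the sequence $(\sigma_j(t))_{t_0-B<t\le t_0}$. The descriptions for $t_0=0$ are computed during preprocessing.

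**Answering.** At a time in $(t_0,t_0+B]$, decode the description for checkpoint $m-B$. Apply (2) with $j=m$, using the sketch of the last block, and report whether the resulting state accepts.

**Updating.** After answering at time $t_0+B$, go through the checkpoints in decreasing order. For checkpoint $j$, decode the old description for $j-B$ and compute the new sequence by (2). The sequence for the first checkpoint comes directly from the first sketch. Then try all strings of $O(B^{1-c})$ bits until one decodes to the new sequence, and store it. Abort if there is none.

**Correctness and space.** The sketches are queried at most $n^2$ times, on text blocks that do not depend on the coins. All queries are therefore correct with probability at least $1-1/n$. In that event every computed sequence is the true one, so Lemma 5 guarantees that the search succeeds. The space is
$$O\big((m/B)B^{1-c}\log n+B\log n\big)=O(m^{1-c/2}\log n),$$
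where $c\le1$ works for both lemmas. ∎

## 4 Sketching a block

In Sections 4 and 5 we assume that there is no probe.

### 4.1 Words of idempotent type

Fix an idempotent type $E$. Since $EE=E$, it is a subsemigroup of $M$. An *$E$-word* is a nonempty pattern word of type $E$. Products of $E$-words are $E$-words. By choosing the text, we can give an $E$-word any value in $E$.

For $s,u\in E$, say that $s$ *divides* $u$ if $u\in EsE$. Say that $s$ is *$u$-stable* if it divides an idempotent of $E$ that divides $u$. If a product of elements of $E$ is $u$-stable, then so is each factor. For an idempotent $g$, being $g$-stable just means dividing $g$.

Call $u\in E$ *saturated* if $u\in Eu\cap uE$. Then
$$S^-=\{s\in E:su=u\}\quad\text{and}\quad S^+=\{s\in E:us=u\}$$
are nonempty semigroups. Fix idempotents $g^-$ and $g^+$ in their respective minimal ideals, and put $G(u)=\{g^-,g^+\}$.

For $u\in E$ and $E$-words $x,x'$ of equal length, write $x\equiv_u x'$ if, for all texts $z$ and all $a,b\in E$,
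$$a[x,z]b\,u=a[x',z]b\,u\quad\text{and}\quad u\,a[x,z]b=u\,a[x',z]b .$$
This is an equivalence relation, and it is preserved by concatenation with $E$-words.

**Lemma 6.**

*(a) In a product $u=as_1\cdots s_rb$ of elements of $E$, one can mark fewer than $\mu$ of the $s_i$ so that every product of consecutive unmarked $s_i$ is $u$-stable.*

*(b) If $E$-words $x,x'$ take the same $u$-stable value on some text, then $x\equiv_u x'$.*

*(c) Let $u$ be saturated, $g\in G(u)$ and $x\equiv_u x'$. For every $z$, the value $[x,z]$ is $g$-stable if and only if $[x',z]$ is. Moreover, each class of $\equiv_u$ meets at most $\mu$ classes of $\equiv_g$.*

*Proof.* (a) Let $\pi_i=as_1\cdots s_i$. The sets $\{\pi_i\}\cup\pi_iE$ form a decreasing chain. Mark $s_i$ whenever the chain shrinks strictly at $i$. Let $s$ be a product of consecutive unmarked factors that follows the prefix $\pi$. Then $\pi st=\pi$ for some $t\in E\cup\{1\}$. The idempotent power $e$ of $st$ satisfies $\pi e=\pi$. So $s$ divides $e$, and $e$ divides $u$.

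(b) Let the common value divide the idempotent $g$, which divides $u$. Fix $z,a,b$, and write $a=a'fa''$ with $f$ idempotent. Put $x_0=xxx$ and $x_1=xx'x$.

The text under the outer copies of $x$ can give them any values in $E$. Hence one text gives both $x_0$ and $x_1$ the value $g$. Another gives them the values $a''[x,z]b$ and $a''[x',z]b$. Each of them also has a text giving it the value $f$. As there is no probe,
$$fa''[x,z]b\,g=fa''[x',z]b\,g .$$
Thus $a[x,z]bg=a[x',z]bg$ for all $a,b\in E$. Since $u\in EgE$, the same holds with $u$ in place of $g$. The other equation is symmetric.

(c) Take $g=g^+$, the other case being symmetric. Suppose $g=a[x,z]b$, and put $s=a[x',z]b$. Then $us=ug=u$, so $gsg$ lies in the group $gS^+g$. Some power of it equals $g$, so $[x',z]$ divides $g$.

For the last claim, fix $x$ in the class and a text $z$ with $[x,z]=g$. All members of the class have $g$-stable values on $z$. By (b), those with equal values are equivalent under $\equiv_g$. ∎

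For each $a\in E$, fix a factorisation $a=a'f_aa''$ in $E$ with $f_a$ idempotent. For $a,s,b\in E$, define the *framed value*
$$\langle a,s,b\rangle=(f_aa'')\,s\,(b'f_b).$$
It is saturated. Together with $a$ and $b$ it determines $asb=a'\langle a,s,b\rangle b''$.

**Lemma 7.** *Let $x,x'$ be $E$-words of equal length, and put $u=\langle a,[x,y],b\rangle$ and $u'=\langle a,[x',y],b\rangle$. If $x\equiv_g x'$ for both $g\in G(u)$, then $u\in Mu'M$. If in addition $u'\in MuM$, then $u'=u$.*

*Proof.* The equivalences give $u'g^+=ug^+=u$ and $g^-u'=g^-u=u$. This proves the first claim. If $u'\in MuM$, Fact A gives $u'=ud$ for some $d\in M$. Then $u=g^-u'=g^-ud=ud=u'$. ∎

### 4.2 Proof of Lemma 3

Put $\lambda=\log(B/\delta)$ and take the tree of Fact B. We give each node of height $h$ and length $\nu$ a sketch of $O(\nu^{1-2^{-h}}\lambda)$ bits. A leaf stores its letter. A binary node stores the lengths and sketches of its children.

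**The sketch at other nodes.** Suppose the node has at least three children, all of type $E$. Sketch recursively the first child, the last child, and all children of length at least $\sqrt\nu$. Group the others greedily into $O(\sqrt\nu)$ *pieces*, each a product of consecutive children and shorter than $2\sqrt\nu$. Store $E$ and all boundaries.

For each idempotent $g\in E$, also store a hash of the tuple of $\equiv_g$-classes of the pieces. To hash a tuple, concatenate the lexicographically least members of its classes, read the result as an integer, and reduce it modulo a stored random prime of $O(\sqrt\nu+\lambda)$ bits.

The long children cost $O(\nu\cdot(\sqrt\nu)^{-2^{1-h}}\lambda)$ bits in total, so the size bound holds.

**Decoding.** Given $y$, first compute the values of the recursively sketched children. Let $a$ and $b$ be the values of the first and last child.

Now enumerate all ways to substitute $E$-words of the correct lengths for the pieces. For each substitution, compute the framed value $u$ of the part between the first and last child. Call $u$ a *hit* if some substitution with framed value $u$ has the stored hash for both $g\in G(u)$. The true framed value $u^*$ is a hit.

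Fix $u$ and $g\in G(u)$. We count the tuples of $\equiv_g$-classes among substitutions with framed value $u$.

- There are $2^{O(\sqrt\nu)}$ choices for the values of the pieces.
- Given these values, a piece with a $u$-stable value has at most $\mu$ possible classes, by Lemma 6(b,c).
- By Lemma 6(a), fewer than $\mu$ pieces remain. Each has at most $|\Sigma|^{2\sqrt\nu}$ possibilities.

So there are $2^{O(\sqrt\nu)}$ tuples. With a large enough constant in the length of the prime, no wrong tuple has the stored hash, except with probability $\delta/(2B)$.

In that event, Lemma 7 shows that every hit lies in $Mu^*M$, and that $u^*$ is the only hit $u$ with $u^*\in MuM$. This identifies $u^*$, and hence the value of the node. A union bound over the at most $2B$ nodes completes the proof. All enumerations, including the tests for $\equiv_g$, reuse $O(B\lambda)$ bits. ∎

## 5 The proof of Lemma 4

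There are three steps. First, many nearby alignments with stable values yield a periodic text that is also stable. Second, a pattern can be replaced by a piecewise periodic one that behaves identically on a few periodic texts. Third, such a replacement could accidentally match the real text better than the original does, and we prevent this by inserting random defects.

### 5.1 Finding a periodic text

Let $K=\mu8^\mu$.

**Lemma 8.** *Let $w$ be an $E$-word with $|w|>2(\mu+1)R$, let $u$ be saturated, and let $g\in G(u)$. Suppose that, for some text $T$, the value $[w,T[t,t+|w|)]$ is $u$-stable for more than $K$ integers $t\in[0,R)$. Then there is a text $y$ such that $[w,y]$ is $g$-stable and $y$ has a period of at most $\mu R$ once its first and last $(\mu+1)R$ letters are removed.*

*Proof.* For each such $t$, write $w=\alpha_tv_t\beta_t$ with $|\alpha_t|=R-t$ and $|\beta_t|=t$. In alignment $t$, the word $v_t$ reads $T[R,|w|)$, which does not depend on $t$. By pigeonhole, some $t>t'$ agree in the types of all three parts and in the value of the middle part on this text.

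Put $\alpha=\alpha_t$, $v=v_t$, $\beta=\beta_t$ and $v'=v_{t'}$. Write $\alpha_{t'}=\alpha p$ and $\beta=s\beta_{t'}$, where $|p|=|s|=t-t'<R$. Then
$$vs=pv',\qquad\tau(\alpha p)=\tau(\alpha),\qquad\tau(s\beta)=\tau(\beta).$$

The $E$-words $\alpha v\beta$ and $\alpha v'\beta$ have the same $u$-stable value in alignment $t$. So they are equivalent under $\equiv_u$, by Lemma 6(b). By the definition of $\equiv_u$, this fact depends on $\alpha$ and $\beta$ only through their types. Therefore, for all $i,j\ge0$,
$$\alpha p^ivs^{j+1}\beta=\alpha p^{i+1}v's^j\beta\equiv_u\alpha p^{i+1}vs^j\beta .$$
Iterating gives $\alpha vs^k\beta\equiv_u\alpha p^kv\beta$ for every $k$.

Choose a text giving the $E$-word $\alpha p^\mu v\beta$ the value $g$. Two of the prefixes $\alpha p^i$, $0\le i\le\mu$, have the same value on it. Repeat the part between them many times. This gives a large $k$ and a text $Z$ with $[\alpha p^kv\beta,Z]=g$, where $Z$ has a period of at most $\mu R$ from position $(\mu+1)R$ to position $|\alpha v|$.

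By Lemma 6(c), $[\alpha vs^k\beta,Z]$ is $g$-stable. Since $\tau(s^k\beta)=\tau(\beta)$, we can replace the part of $Z$ under $s^k\beta$ by a text giving $\beta$ the same value. The result is $y$. ∎

### 5.2 Replacing a run

A *reference* is an infinite periodic text. The value of a word on a reference means its value on the prefix of the same length. Given a set of references, call $w'$ a *copy* of $w$ if the two words have the same type and the same value on every reference.

**Lemma 9.** *For any bounded number of references with common period $\ell$, there are constants $N,N'$, independent of $\ell$, with the following property. If $N'\ell\le\nu\le|w|$ and $\nu\equiv|w|\pmod{N\ell}$, then $w$ has a copy of length $\nu$ that is a concatenation of $O(1)$ words with periods $O(\ell)$.*

*Proof.* Cut $w$ into blocks of length $\ell$ and a remainder. Label each block boundary with the type of the preceding prefix and its values on the references. There are $N_0=O(1)$ possible labels. Call a sequence of at most $N_0$ blocks between equal labels a *cycle*.

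While at least $N_0(N_0+1)$ blocks remain, some stretch of $N_0$ blocks introduces no new label. We can delete a cycle from that stretch without losing any label. Each deleted cycle can be reinserted at any occurrence of its label, and cycles with the same label and length are interchangeable.

So $w$ has a copy of length $|w|$ made of $O(1)$ blocks and $O(1)$ powers of cycles. Put $N=N_0!$. While the length exceeds a suitable $N'\ell$, lowering one exponent shortens this copy by exactly $N\ell$. ∎

In particular, every nonempty $w$ has a nonempty *short copy*, whose length is $O(\ell)$ and congruent to $|w|$ modulo $\ell$.

**Lemma 10.** *Let $v=v_1\cdots v_r$ be a product of $E$-words, let $\mathcal Y$ be a bounded set of references with common period $\ell$, and let $\varepsilon>0$ be a constant. Let $G$ be the set of idempotents $g\in E$ for which $v$ has a $g$-stable value on some member of $\mathcal Y$.*

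*We can keep $O(1)$ fixed factors $v_i$ and replace the stretches between them by random $E$-words of the same lengths. Each replacement is a concatenation of $O(1)$ words with periods $O(\ell)$, and the result $v^*$ satisfies:*

*(i) $v^*$ is a copy of $v$, and hence $v^*\equiv_g v$ for all $g\in G$.*

*(ii) Fix a text $z$, a saturated $u$ and $g\in G(u)$. With probability at least $1-\varepsilon$, either $v^*\equiv_g v$, or $v^*$ is a product of $E$-words of which at least $\mu$ have values that are not $u$-stable when $v^*$ reads $z$.*

*Proof.* We use induction on the number of idempotents of $E$ outside $G$. To *set aside* an interval of length $O(\ell)$, we keep the at most two factors that straddle its ends. We also leave the factors inside it unchanged, as one short word.

**Finding loops.** Label each prefix $x$ of $v$ with $|x|\bmod\ell$, the set $E\tau(x)$, and the values of $x$ on $\mathcal Y$. Appending a letter changes the label deterministically.

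Cut $v$ into blocks of length $\ell$. Call a block *critical* if it is an incomplete last block, or if no word leads from the label at its end back to the label at its start. Only $O(1)$ labels occur at block boundaries, so only $O(1)$ blocks are critical. Set them aside.

Along each remaining maximal sequence of factors, all labels are reachable from one another. Write the sequence as $wv_j$, keep $v_j$, and assume that $w$ is nonempty. Let $\Lambda$ be the label at the start of $w$. Let $w'$ be $v_j$ followed by a word that leads back to $\Lambda$. The second component of the label is $E$ at both ends of that word, so $w'$ is an $E$-word. Thus $ww'$ is an $E$-word that loops at $\Lambda$, and its length is a multiple of $\ell$.

Shift the references so that they start where $w$ starts. Let $Z_0$ be a short copy of $ww'$, and put $\ell_1=|Z_0|=O(\ell)$. For each idempotent $g\in E$, choose a text giving $Z_0$ the value $g$, and repeat it forever to get a reference $y_g$. We treat each $w$ by one of two cases.

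**Case 1: $[w,y_g]$ is $g$-stable for some $g\notin G$.** Apply the induction hypothesis to $w$, with references $\mathcal Y\cup\{y_g\}$ of common period $\ell_1$ and a suitably smaller $\varepsilon$. Factors of stable values are stable, so the new set of idempotents contains $G\cup\{g\}$.

**Case 2: there is no such $g$.** Let $Z_1$ be a short copy of $(ww')^{\ell_1/\ell}$ with respect to $\mathcal Y$ and all the $y_g$, using the common period $\ell_1$. Replace $Z_0$ by its power of length $|Z_1|$. Both words are $E$-words that loop at $\Lambda$. For every idempotent $g\notin G$ we have $[Z_0,y_g]=g$. On the other hand $[Z_1,y_g]$ is not $g$-stable, because it has $[w,y_g]$ as a factor.

Let $N$ be the constant of Lemma 9 for $\mathcal Y$. Fix a multiple $k$ of $N$ with $k\ge\mu^2/\varepsilon$, and put
$$V_i=Z_0^{\,i-1}Z_1Z_0^{\,k-i}\qquad(1\le i\le k).$$
Replace $w$ by $V_{i_1}\cdots V_{i_\mu}\tilde w$. Here $i_1,\dots,i_\mu$ are independent and uniform, and $\tilde w$ is a copy of $w$ of length $|w|-\mu|V_1|$ given by Lemma 9. If $w$ is too short for this, then $|w|=O(\ell)$ and we leave it unchanged.

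**Proof of (i).** Every replacement is an $E$-word that leads between the same labels as the word it replaces. So $v^*$ is a copy of $v$, and Lemma 6(b) gives the equivalences.

**Proof of (ii).** By (i) we may assume $g\notin G$. If no word was changed in Case 2, the claim follows from the induction hypothesis, a union bound and concatenation.

Otherwise, consider a word changed in Case 2. We claim that no text gives $V_i$ and $V_j$, with $i\ne j$, the same $u$-stable value. If one did, Lemma 6(b) would give $V_i\equiv_uV_j$. Put $y_g$ under each $Z_0$ in $V_i$, and put a text of value $g$ under its $Z_1$. This gives $V_i$ the value $g$. By Lemma 6(c), it gives $V_j$ a $g$-stable value. But that value has $[Z_1,y_g]$ as a factor, a contradiction.

So on any fixed text at most $\mu$ of the $k$ words $V_i$ have $u$-stable values. With probability at least $1-\mu^2/k\ge1-\varepsilon$, none of $V_{i_1},\dots,V_{i_\mu}$ does. ∎

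### 5.3 Building the stand-in

We prove Lemma 4, with any constant error $\varepsilon$ in place of $1/3$, by induction on the height of the tree of Fact B. A letter is its own stand-in. At a binary node, concatenate the stand-ins of the children, built with error $\varepsilon/2$.

Now let $x=x_0x_1\cdots x_{r+1}$, with all children of type $E$ and $r\ge1$. Put $X=x_1\cdots x_r$. In alignment $t$, let $a_t$ and $b_t$ be the values of $x_0$ and $x_{r+1}$, and let $u_t$ be the value of $X$ framed by $a_t$ and $b_t$.

**Choosing references.** Cut $[0,B)$ into intervals of length $R$. Call $u$ *popular* if some interval contains more than $K$ alignments with $u_t=u$. At most $\mu K\lceil B/R\rceil$ alignments have an unpopular $u_t$.

For each popular $u$, select $K+1$ such alignments from one interval. For each selected alignment, mark the children of $X$ given by Lemma 6(a). In total $O(1)$ children are marked, and they cut $X$ into $O(1)$ runs.

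Leave runs of length at most $2(\mu+1)R$ unchanged. To every other run, Lemma 8 applies for each popular $u$ and each $g\in G(u)$. Set aside the first and last $(\mu+1)R$ letters of the run. For each such $g$, what remains has a $g$-stable value on a reference of period at most $\mu R$.

These at most $2\mu$ references have a common period $\ell\le(\mu R)^{2\mu}$. Apply Lemma 10 to what remains of each run, with a small constant error. Call the resulting word $X^*$.

**The value is preserved.** Fix $t$ with $u=u_t$ popular. Let $u'$ be the value of $X^*$ in alignment $t$, framed by $a_t$ and $b_t$. By (i), $X^*\equiv_gX$ for both $g\in G(u)$. So $u\in Mu'M$, by Lemma 7.

With probability at least $1-\varepsilon/2$, conclusion (ii) holds at once for all runs, all saturated elements and both of their idempotents. Apply it to $u'$. Its second alternative would contradict Lemma 6(a). Hence $X^*\equiv_gX$ for both $g\in G(u')$, and Lemma 7 gives $u'\in MuM$. By the last part of that lemma, $u'=u$. Thus $x_0X^*x_{r+1}$ and $x$ have the same value on $T_t$.

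**Finishing.** The word $x_0X^*x_{r+1}$ consists of $O(1)$ original children and $O(1)$ words with periods $O(R^{2\mu})$. Replace each of these children by its own stand-in, with total error at most $\varepsilon/2$. Each replacement adds $O(B/R+1)$ exceptional alignments. All the constants used are computable from $\mathcal L$. ∎

## 6 The proof of Lemma 5

Assume that $B$ is large, and put $R=\lfloor B^{1/((2\mu+2)D_0+2)}\rfloor$. By a Chernoff bound, we can fix $O(\log B)$ outcomes of the stand-in such that, for all but $O(B/R)$ values of $t$, a majority of them give the correct state. List the exceptional $t$ and their states explicitly. It remains to describe the state sequence of one outcome $x^*$.

**Putting $x^*$ in the form of a scheme.** The word $x^*$ has at most $D_0$ periodic pieces. Choose a constant $\omega$ such that the $\omega$-th power of every type is idempotent. Let $\ell_0$ be $\omega$ times the product of the periods, and put $\theta_i=\ell_0R^{2i}$.

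For some $0\le i\le D_0$, no piece has length in $(\theta_i,\theta_{i+1}]$. Call a piece *short* if its length is at most $\theta_i$, and *long* otherwise. Put $\ell=(D_0+1)\theta_i$. For large $B$ we have $R\ell\le B$, and every long piece is longer than $(R+3)\ell$.

If there is no long piece, then $|x^*|\le\ell$ and $|T|\le2B$. In this case we write down $x^*$, and the decoder simulates the automaton directly.

Otherwise, cut $x^*$ along a grid of spacing $\ell$. The short pieces have total length less than $\ell$. So we can choose the offset so that no grid line falls strictly inside a stretch of short pieces. This gives
$$x^*=C_0Y_1^{n_1}C_1\cdots Y_D^{n_D}C_D,\qquad D\le D_0,\quad n_d\ge R+1 .$$
All these blocks have length $\ell$, except that $C_0$ and $C_D$ may be shorter. Each $Y_d$ is an $\omega$-th power, so it has idempotent type.

**Describing the states.** Split each residue class of $[0,B)$ modulo $\ell$ into groups of at most $R$ consecutive members. There are $O(B/R)$ groups.

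Consider a group of $k$ alignments. Stop the text at the point where the first of them has only $Y_DC_D$ left to read. This is the configuration (1), with $h_d=n_d-k+1$ for $d<D$ and $h_D=n_D-k$. The elements $e_d$ are determined by the actual text. So the states at this point, up to twins, form a trace of a scheme of order at most $D_0$.

This scheme is not a delay line. Only finitely many trace automata have order at most $D_0$, so the scheme has $k^{O(1)}$ traces of length $k$, with uniform constants. We record its trace automaton and the lexicographic rank of the trace, in $O(\log B)$ bits. We also record $\ell$, $Y_D$ and $C_D$ once, in $O(\ell)$ bits.

The decoder recovers the trace by enumeration. Alignment $s$ of the group still has to read $Y_D^sC_D$, and the text it reads lies within the last $B+2\ell\le3B$ letters of $T$. The decoder simulates this, starting from the twin given by the trace. Twins merge after one copy of $Y_D$, so the final state is correct.

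The whole description has $O\big((\ell+(B/R)\log B)\log B\big)=O(B^{1-c})$ bits. Decoding, including the majority vote, takes $O(B)$ space. ∎

## Appendix A. Space lower bounds

In the Augmented Index problem, Alice holds bits $b_1,\dots,b_r$, Bob holds $i$ and $b_1,\dots,b_{i-1}$, and Bob must output $b_i$. For any constant error below $1/2$, a one-way protocol needs $\Omega(r)$ bits, even with shared randomness [1, 13]. As in [4], Alice's message is the memory of the streaming algorithm.

**Proof of Theorem 1(a), for a probe.** Suppose $f[x_0,z]g\ne f[x_1,z]g$. Choose an aligned prefix $(\alpha,\alpha')$ and an aligned suffix $(\beta,\beta')$ that separate these two elements. Alice preprocesses the pattern
$$\alpha\,x_0\,x_{b_1}\cdots x_{b_r}\,x_0\,\beta .$$
Bob feeds in the text
$$\alpha'\,y_0\,y_{b_1}\cdots y_{b_{i-1}}\,z\,y^{r-i+1}\,\beta' .$$
The value is $[\alpha,\alpha']\,f[x_{b_i},z]g\,[\beta,\beta']$, so the answer reveals $b_i$. Since $m=\Theta(r)$, the space is $\Omega(m)$. For the other inequality, reverse the order of the blocks. ∎

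**Proof of Theorem 1(a), for a delay line.** By Fact C, the traces include $\alpha\{\beta_0,\beta_1\}^*\gamma$ with $\beta_0\ne\beta_1$ of equal length. At some position these two words contain states $q,q'$ that are not twins. Choose $e\in\tau(Y_D)$ with $qe\ne q'e$, and an aligned suffix $(\xi,\xi')$ that separates $qe$ from $q'e$. Fix the texts $W_d$.

Alice chooses blocks $z_{d,s}$ whose trace is $\alpha\beta_{b_1}\cdots\beta_{b_r}\gamma$, of length $k=\Theta(r)$. She runs the algorithm on the text of (1), using the pattern of (1) followed by $\xi$. This pattern has length $m=\Theta(r)$ and does not depend on her bits.

Bob finds the position $s$ of the trace at which $b_i$ selects between $q$ and $q'$. Since $\tau(Y_D^s)=\tau(Y_D)$, he can feed in a text giving $Y_D^s$ the value $e$, followed by $\xi'$. The last answer reveals $b_i$. For large $r$ the whole text has length at most $2m$. ∎

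**Proof of Theorem 2.** Let $\Sigma=\{0,1,\#\}$ and $\Gamma=\{0,1\}^2\cup\{\#\}$, so that the text has two binary strands. A pattern $\#x$ matches a window consisting of $\#$ and strands $y,y'$ if $x$ is a *crossover* of $y$ and $y'$. This means that $x$ agrees with $y$ up to some position and with $y'$ from there on. Nothing else matches. This rule is regular.

*Upper bound.* Only the alignment that starts at the latest $\#$ can match. Store a fingerprint of each of $O(\sqrt m)$ pattern blocks of length about $\sqrt m$, and buffer the current text block. For each block, test whether the pattern block equals the first strand, the second strand, or any of their $O(\sqrt m)$ crossovers. Two bits record whether the prefix read so far equals the first strand, and whether it is a crossover. This uses $O(\sqrt m\log n)$ bits.

*Lower bound.* Let $r=\lfloor\sqrt{m-1}\rfloor$. Take the pattern $\#X_1\cdots X_r$ with independent uniform blocks $X_j\in\{0,1\}^r$. Pad the pattern and both strands with zeros at the end.

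Let $\Phi$ denote all the algorithm's coins, and let $S$ be its memory after preprocessing. Suppose it uses at most $r/100$ bits, as otherwise we are done. By the chain rule, some $j$ satisfies
$$I(S;X_j\mid X_{<j},\Phi)\le1/100 .$$
By Pinsker's inequality, replacing $X_j$ by an independent uniform block changes the law of $(\Phi,X_{<j},S,X_j)$ by at most $1/10$ in total variation.

We solve Augmented Index on $b\in\{0,1\}^r$. The players publicly sample $(\Phi,X_{<j},S)$ and an independent uniform mask $z\in\{0,1\}^r$. Starting from $S$, Alice feeds in $\#$ and $j$ blocks. Her first strand is $X_{<j}$ followed by $z\oplus b$. Her second strand is zeros followed by $z$. She then sends the memory to Bob.

Bob defines $X_j$ to agree with $z\oplus b$ before position $i$, to equal $z_i\oplus1$ at position $i$, and to agree with $z$ after it. He samples $X_{>j}$ from its law given $(\Phi,X_{\le j},S)$, and feeds it in on both strands. If that law is undefined, he gives up.

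If $b_i=1$, the pattern is a crossover of the two strands. If $b_i=0$, it differs from both strands at position $i$ of block $j$, so it is not.

For fixed $b$ and $i$, the map $z\mapsto X_j$ is a bijection. Hence $X_j$ is uniform and independent of $(\Phi,X_{<j},S)$, and it determines $z$. The experiment is therefore within distance $1/10$ of a true run of the algorithm. Bob errs with probability at most $1/3+1/10<1/2$, so the space is $\Omega(r)=\Omega(\sqrt m)$. ∎

## Appendix B. Deciding which case holds

The six values in the definition of a probe form a tuple in $M^6$. The attainable tuples are the subsemigroup generated by those of single letters. We can compute this subsemigroup and test each of its members.

If there is no probe, it suffices to look for delay lines of order $D\le D_0$. Indeed, when there is none, Section 3 gives a sublinear algorithm, and Theorem 1(a) then excludes delay lines of every order.

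The trace automaton of a scheme depends only on the elements $e_d$ and on the set
$$\big\{([C_d,z],[Y_{d+1},z])_{0\le d<D}:z\in\Gamma^\ell\big\}\subseteq M^{2D},$$
whose projections include the types $\tau(Y_d)$. Write the $2D$ pattern words as the rows of an array, padding $C_0$ on the left with blanks of value $1$. The displayed set is then the product of the corresponding sets for the single columns.

All attainable sets can therefore be listed by a reachability search in the finite monoid of subsets of $M^{2D}$. One extra bit ensures that the blanks come first. For each such set in which every $\tau(Y_d)$ is idempotent, and for each choice of the $e_d$, build the trace automaton and apply Fact C. This completes the proof of Theorem 1. ∎
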